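# Periodic patterns of dipolar lattice bosons are frozen beyond all orders in the tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of short chains show that strong dipolar interactions slow down the melting of density waves. We prove that this effect survives the thermodynamic limit and outlasts every power of $V/t$, the ratio of interaction to tunneling. We treat hard-core bosons in one and two dimensions, keep the full dipolar tail, allow dilute preparation errors, and switch the tunneling on smoothly. For all but countably many values of the transverse confinement, *every* periodic Fock pattern has a superpolynomial lifetime. For almost every confinement, the lifetime is at least $(V/t)^{c\ln\ln(V/t)/\ln\ln\ln(V/t)}$. The same bound holds for the wave ●●○○ with the bare $1/r^3$ interaction, where resonances are excluded by the irrationality of $\zeta(3)$.

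## I. Introduction

Since the realization of extended Bose-Hubbard models with magnetic atoms [1], dipolar lattice gases have become a natural setting for non-ergodic dynamics without disorder. The subject is reviewed by Chanda *et al.* [2]. Strong interactions bind particles into slow clusters [3]. They also make the numbers of nearest and next-nearest pairs approximately conserved, which shatters the Hilbert space [4]. The standard example is the wave ●●○○●●○○…. On 60 sites at $V/t=16$, with suitable transverse confinement, it persists for more than 500 tunneling times [2,5]. Recent work on 16 sites finds that the tail speeds up its melting at moderate $V/t$ and hinders it at large $V/t$ [6].

These results are numerical and do not determine how the lifetime scales in a large system. To our knowledge, existing theorems do not determine it either.

- Prethermalization theorems require the large part of the Hamiltonian to consist of finitely many integer-valued charges [7–9]. The dipolar tail contains infinitely many energy scales, with exact resonances such as $V_1=8V_2$.
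- Metastability theorems require an energy gap to local excitations [10]. The wave ●●○○ is a saddle point of the interaction energy.
- Asymptotic localization theorems for clean bosons at high density bound energy transport [11]. They do not freeze occupations.

Here we prove a superpolynomial lower bound on the lifetime, uniformly in system size. Li, Deng and Santos suggested that conservation of pair numbers at all distances should freeze the gas as $V\to\infty$ [4]. Our result establishes this freezing for periodic states.

Section II introduces the model and Sec. III states the results. Section IV bounds the energy denominators, Sec. V turns these bounds into an approximate conservation law, and Sec. VI removes the dependence on volume. We conclude with the limitations of the result.

## II. Construction of the "defect" representation

### A. The model

Let $d\in\{1,2\}$, and let $\eta:\mathbb Z^d\to\{0,1\}$ have period $p$ in each direction. Hard-core bosons move in a finite set $\Lambda$, and the occupations outside $\Lambda$ are frozen at $\eta$. With $\hbar=1$,

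$$
H(\tau)=-t\,\chi(\tau/\tau_r)\sum_{\langle xy\rangle\subset\Lambda}(b_x^\dagger b_y+{\rm H.c.})+V\sum_{\{x,y\}}v(x-y)\,\hat n_x\hat n_y. \tag{1}
$$

The last sum runs over pairs that meet $\Lambda$. The ramp $\chi$ is a fixed smooth function that vanishes for negative arguments, with $|\chi|\le1$ and $|\chi^{(j)}|\le(Cj)^{Cj}$. The usual smooth step built from $e^{-1/x}$ qualifies. The potential is even and obeys

$$
|\nabla^jv(r)|\le C|r|^{-3-j},\qquad j=0,1,2,\quad |r|\ge1. \tag{2}
$$

The physical example consists of dipoles perpendicular to the lattice, in Gaussian transverse orbitals. Let each relative transverse coordinate have variance $s/2$. Write $1/|\mathbf r|=\pi^{-1/2}\int_0^\infty u^{-1/2}e^{-u\mathbf r^2}du$, apply minus the second derivative along the dipole, and average. This gives

$$
v_s(r)=\frac2{\sqrt\pi}\int_0^\infty\frac{u^{1/2}e^{-u|r|^2}}{(1+su)^{\nu}}\,du,\qquad \nu=\frac{5-d}2, \tag{3}
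$$

which satisfies (2). Here $v_0=|r|^{-3}$. For $d=1$, $v_s$ is proportional to the potential $G_r(B)$ of Refs. [2,5], with $B=2/s$.

The initial state $\rho$ is the Fock pattern $\eta$ with independent errors. Each empty site of $\Lambda$ is filled with probability $q_0$, and each filled site is emptied with probability $q_1$. Perfect preparation, $q_0=q_1=0$, is included. Our small parameter is

$$
\varepsilon=\max\Big\{\frac tV,\ \frac1{V\tau_r},\ \sqrt{q_0},\ \sqrt{q_1}\Big\}\le1. \tag{4}
$$

Constants $c,C>0$ may depend on $v,\eta,\chi$. They never depend on $\Lambda$, $\varepsilon$, or the order of an expansion.

### B. Defects and energy denominators

Put $e_x=1-2\eta_x$. Let $a_x=b_x$ if $\eta_x=0$, and $a_x=b_x^\dagger$ if $\eta_x=1$. Then $m_x=a_x^\dagger a_x$ detects a defect, and $\hat n_x=\eta_x+e_xm_x$. In units of $V$, a finite set $X$ of defects has energy and charge

$$
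E(X)=\sum_{x\in X}e_x\phi_x+\sum_{\{x,y\}\subset X}e_xe_y\,v(x-y),\qquad Q(X)=\sum_{x\in X}e_x, \tag{5}
$$

where $\phi_x=\sum_{r\ne0}v(r)\eta_{x+r}$.

Call a pair $(X,Y)$ of finite subsets of $\mathbb Z^d$ *admissible* if $Q(X)=Q(Y)$ and $|X|\ne|Y|$. Such a transition conserves the particle number but changes the number of defects. Write $\Delta(X,Y)=E(X)-E(Y)$, and for $k\ge2$ set

$$
\delta_k=\min\Big\{1,\ \inf\{|\Delta(X,Y)|:\ (X,Y)\text{ admissible},\ |X\cup Y|\le k\}\Big\}. \tag{6}
$$

The defects may be arbitrarily far apart.

## III. Excited states dynamics

**Theorem 1 (lifetime).** Suppose that $\delta_k>0$ for every $k$. For each integer $N\ge1$ there is a constant $C_N$ such that, for all $\Lambda$ and all $x$,

$$
|\langle\hat n_x(\tau)\rangle-\eta_x|\le C_N\varepsilon^2\qquad\text{for }0\le V\tau\le\varepsilon^{-N}. \tag{7}
$$

Suppose in addition that

$$
\delta_k\ge\exp(-k^{Ck})\qquad\text{for all }k\ge2. \tag{8}
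$$

Then, for small $\varepsilon$, the left side of (7) is at most $\varepsilon$ whenever

$$
0\le V\tau\le\varepsilon^{-c\,\ln\ln(1/\varepsilon)/\ln\ln\ln(1/\varepsilon)}. \tag{9}
$$

The limit $\Lambda\uparrow\mathbb Z^d$ of $\langle\hat n_x(\tau)\rangle$ exists and obeys the same bounds.

**Theorem 2 (all periodic patterns).** Let $v=v_s$ and $d=1$ or $2$. For all $s\ge0$ outside a countable set, every periodic pattern has $\delta_k>0$ for all $k$. For almost every $s$, every periodic pattern satisfies (8).

**Theorem 3 (bare dipoles).** Let $d=1$, $v(r)=|r|^{-3}$ and $\eta=$ ●●○○…. Then (8) holds. It is nearly optimal: $\delta_k\le\exp(-e^{ck})$ for large $k$.

For perfect preparation and a ramp lasting one tunneling time, $\varepsilon=t/V$. The ramp may also be much shorter. For example, $\tau_r=(tV)^{-1/2}$ gives $t\tau_r\to0$, and the lifetime is still superpolynomial.

## IV. The role of the dipolar tail and of the transverse confinement

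### A. Removing distant pairs

Let $\Delta_R(X,Y)$ be $\Delta(X,Y)$ with the pair terms of (5) at distances larger than $R$ deleted. The fields $\phi_x$ are kept in full. For an admissible pair with $|X\cup Y|\le k$,

$$
\Delta_R=\sum_{r\ne0}\gamma_r\,v(r)+\sum_{i=1}^I\pm v(r_i),\qquad I\le k^2,\quad 0<|r_i|\le R, \tag{10}
$$

where

$$
\gamma_r=\sum_{x\in X}e_x\eta_{x+r}-\sum_{x\in Y}e_x\eta_{x+r}.
$$

The sequence $\gamma$ is integer-valued, $p$-periodic and bounded by $k$. Its mean is zero because $Q(X)=Q(Y)$. Since $e_x\eta_x=(e_x-1)/2$, we also have

$$
\gamma_0=\tfrac12(|Y|-|X|)\ne0. \tag{11}
$$

Physically, changing the number of defects changes the number of particle pairs at all large multiples of the period. Finitely many pair terms cannot compensate for this at every distance.

For integers $k,R\ge2$ there are at most $(kR)^{Ck^2}$ distinct expressions (10). Let $\theta(k,R)$ be the smallest of their absolute values.

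**Lemma 1.** If $\theta(k,R)>0$ for all $k,R$, then $\delta_k>0$ for all $k$. If

$$
\theta(k,R)\ge(kR)^{-k^C}\qquad\text{for all }k,R\ge2, \tag{12}
$$

then (8) holds.

*Proof.* Put $R_0=1$ and choose integers $R_{j+1}\ge kR_j$ such that

$$
k^2\sup_{|r|>R_{j+1}}|v(r)|\le\tfrac12\theta(k,kR_j).
$$

Join two points of $X\cup Y$ when their distance is at most $R_j$. The number of components lies between $1$ and $k$ and does not increase with $j$. Hence, for some $j<k$, the components at scales $R_j$ and $R_{j+1}$ coincide.

Every distance in $X\cup Y$ is then either at most $kR_j$ or larger than $R_{j+1}$. It follows that $|\Delta|\ge\frac12\theta(k,kR_j)$, which proves the first claim.

Under (12) we may take $R_{j+1}=(kR_j)^{k^{C'}}$. Then $\ln R_k\le k^{C''k}$, which gives (8). ∎

### B. Generic confinement: proof of Theorem 2

Removing resonances with a single physical parameter is a familiar strategy for Hamiltonian wave equations [12]. Here the parameter is $s$.

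Fix $s_1>0$ and let $s\in[0,s_1]$. Until the last step, constants depend only on $p$ and $s_1$. By (3),

$$
\Delta_R(s)=\frac2{\sqrt\pi}\int_0^\infty\frac{u^{1/2}\,\Theta(u)}{(1+su)^\nu}\,du, \tag{13}
$$

where

$$
\Theta(u)=\sum_{r\ne0}\gamma_re^{-u|r|^2}+\sum_i\pm e^{-u|r_i|^2}=\sum_{j\ge1}c_je^{-uj}.
$$

The $c_j$ are integers with $|c_j|\le Ck^2j$. In two dimensions different lattice vectors can have equal lengths, so we must first exclude a complete cancellation.

*Step 1: some $c_j$ with $j\le Ck^6$ is nonzero.* Expand $\gamma$ in its finitely many Fourier modes and apply Poisson summation. The zero mode is absent, so

$$
\Big|\sum_{r\in\mathbb Z^d}\gamma_re^{-u|r|^2}\Big|\le Cke^{-c/u},\qquad 0<u\le1. \tag{14}
$$

Up to this error, $\Theta(u)$ equals

$$
P(u)=-\gamma_0+\sum_i\pm e^{-u|r_i|^2}.
$$

Let $u_0=c_*k^{-3}$ with $c_*$ small, let $h=u_0/k^2$, and let $T_h$ shift $u$ by $h$. The operator $\prod_i(T_h-e^{-h|r_i|^2})$ annihilates every exponential in $P$. It leaves the constant

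$$
-\gamma_0\prod_i\big(1-e^{-h|r_i|^2}\big),
$$

whose modulus is at least $(h/2)^I$ by (11). The absolute values of the operator's coefficients sum to at most $2^I$. Therefore $|P(u)|\ge(h/4)^{k^2}$ at some $u\in[u_0,2u_0]$.

If $c_*$ is small enough, independently of $k$, this is more than twice the error (14). Thus $|\Theta(u)|\ge e^{-Ck^3}$ at that point.

Let $j_0$ be the first index with $c_{j_0}\ne0$. At the same point, $|\Theta(u)|\le Ck^2u_0^{-2}e^{-u_0j_0/2}$. Comparing the two bounds gives $j_0\le Ck^6$.

*Step 2: a high derivative of $\Delta_R$ is large.* Take $u_1=C_1k$ with $C_1$ large. For $u\ge u_1$,

$$
\sum_{j>j_0}|c_j|e^{-u(j-j_0)}\le Ck^8e^{-u}\le\tfrac12 .
$$

On this half-line $\Theta$ therefore has a fixed sign, and $|\Theta(u)|\ge\frac12e^{-uj_0}$.

Differentiating (13) $\mu$ times multiplies the integrand by

$$
(-1)^\mu\nu(\nu+1)\cdots(\nu+\mu-1)\,\omega(u)^\mu,\qquad \omega(u)=\frac u{1+su}.
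$$

The function $\omega$ is increasing, and $\int_0^\infty u^{1/2}|\Theta|\,du\le Ck^2$. From the half-line $u\ge u_1$ we keep only $[2u_1,2u_1+1]$, and we bound the integral over $u<u_1$ in absolute value. This yields

$$
|\partial_s^\mu\Delta_R|\ge\mu!\,\big[e^{-Ck^7}\omega(2u_1)^\mu-Ck^2\omega(u_1)^\mu\big].
$$

Now $\omega(2u_1)/\omega(u_1)=1+(1+2su_1)^{-1}\ge1+c/k$, and $\omega(u_1)\ge(1+s_1)^{-1}$. Choosing $\mu=\lceil C_2k^8\rceil$ with $C_2$ large gives

$$
|\partial_s^\mu\Delta_R|\ge\mu!\,(1+s_1)^{-\mu}\ge1\qquad\text{on }[0,s_1]. \tag{15}
$$

*Step 3: exceptional confinements.* By Rolle's theorem, each expression (10) has at most $\mu$ zeros in $[0,s_1]$. There are countably many patterns and expressions. Taking $s_1=1,2,\dots$ and using Lemma 1 proves the first assertion.

For the second, we use the standard sublevel estimate [13]: if $|f^{(\mu)}|\ge1$ on an interval, then $\{|f|\le\lambda\}$ has measure at most $C\mu\lambda^{1/\mu}$. Hence

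$$
\big|\{s\le s_1:\ \theta(k,R)\le(kR)^{-C_3k^2\mu}\}\big|\le C\mu\,(kR)^{(C-C_3)k^2}.
$$

For large $C_3$ this is summable over $k$ and $R$. By the Borel–Cantelli lemma, almost every $s$ lies in only finitely many of these sets. Outside the countable set all $\theta(k,R)$ are positive, so (12) holds with a constant depending on $s$ and $\eta$. Lemma 1 completes the proof. ∎

### C. The bare interaction: proof of Theorem 3

For ●●○○ and odd $r$, exactly one of the sites $x\pm r$ is filled. Both have occupation $1-\eta_x$ if $r\equiv2\pmod4$, and both have occupation $\eta_x$ if $r\equiv0\pmod 4$. The sums of $r^{-3}$ over these three classes are $\frac78\zeta(3)$, $\frac7{64}\zeta(3)$ and $\frac1{64}\zeta(3)$. Thus

$$
\phi_x=\tfrac{35}{32}\zeta(3)-\kappa\,\eta_x,\qquad \kappa=\tfrac3{16}\zeta(3),
$$

and (10) becomes

$$
\Delta_R=-\tfrac3{16}\gamma_0\,\zeta(3)+\sum_i\pm|r_i|^{-3}. \tag{16}
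$$

By (11) and Apéry's theorem that $\zeta(3)$ is irrational [14], this never vanishes.

The irrationality measure of $\zeta(3)$ is less than $5.52$ [15]. In particular, $|\zeta(3)-a/b|\ge cb^{-6}$ for all integers $a$ and $b\ge1$. The rational part of (16) has denominator at most $R^{3k^2}$, so

$$
|\Delta_R|\ge c\,(3kR^{3k^2})^{-6}.
$$

This implies (12), and hence (8).

For the upper bound, take $Y=\emptyset$. Let $X$ consist of $j$ particle-hole pairs with odd internal separations $r_i$. Every odd separation is possible. Moving the pairs away from each other by multiples of four gives

$$
\delta_{2j}\le\Big|j\kappa-\sum_{i=1}^jr_i^{-3}\Big|.
$$

Choose $r_i=1$ for the first $\lfloor j\kappa\rfloor$ pairs. The remainder $y$ is irrational and lies in $(0,1)$. At each further step, choose the least odd $r$ with $r^{-3}<y$. Then $y\le(r-2)^{-3}$, so the new remainder satisfies

$$
0<y-r^{-3}\le y\,[1-(1-2/r)^3]\le\min\{\tfrac{26}{27}y,\ 6y^{4/3}\}.
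$$

Since $\kappa<1/4$, at least $3j/4$ such steps are available. The final remainder is at most $\exp(-e^{cj})$ for large $j$. As $\delta_k$ is non-increasing, the claim follows. ∎

An adjacent particle-hole pair has energy $\kappa-1<0$, while a distant pair has energy close to $\kappa>0$. The wave is therefore a saddle point, as stated in the Introduction.

The infinite tail is essential to the absence of resonances. If $1/r^3$ is cut off at any finite range, $\kappa$ becomes a rational number $a/b\in[0,1/4]$. Then $a$ adjacent pairs and $b-a$ widely separated pairs have zero total energy, so $\delta_{2b}=0$.

## V. Approximate conservation of the number of defects

From now on $V=1$. We use a time-dependent Schrieffer–Wolff transformation, organized as in the many-body adiabatic theorem of Ref. [16]. That theorem relies on a spectral gap. In its place we use an expansion in the number of defects, in the spirit of a Birkhoff normal form.

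**Lemma 2.** Let $n\ge2$ and $\Gamma_n=(Cn/\delta_{3n})^{Cn^3}$. Then

$$
\langle m_x(\tau)\rangle\le\Gamma_n\big(\varepsilon^2+\tau|\Lambda|\varepsilon^{n+1}\big). \tag{17}
$$

The rest of this section proves the lemma. The constant in $\Gamma_n$ may increase from line to line.

### A. Monomials and norms

Up to a constant, $H=D+\varepsilon K(\varepsilon\tau)$. Here $D$ is diagonal with eigenvalues (5), and $K$ is the hopping operator multiplied by a function $g$. By (4), $g$ obeys the same bounds as $\chi$.

Every operator on $\Lambda$ has a unique expansion $O=\sum O_{XY}\,a_X^\dagger a_Y$, where $a_Y=\prod_{y\in Y}a_y$. We call the sites of $X\triangle Y$ *flips* and those of $X\cap Y$ *spectators*. A spectator carries the projector $m_x$. All operators below conserve particle number, so their monomials have $Q(X)=Q(Y)$. Define

$$
\|O\|_{\rm loc}=\frac{|O_{\emptyset\emptyset}|}{|\Lambda|}+\max_x\sum_{X\cup Y\ni x}|O_{XY}|.
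$$

Then $\|O\|\le\sum|O_{XY}|\le|\Lambda|\,\|O\|_{\rm loc}$.

Suppose the monomials of $O$ and $O'$ involve at most $k$ and $k'$ sites. Monomials on disjoint sets commute. A product of two monomials expands into at most $2^k$ monomials with coefficients $\pm1$, since only $a_xa_x^\dagger=1-m_x$ produces two terms. Therefore

$$
\|[O,O']\|_{\rm loc}\le2^{k+1}(k+k'+1)\,\|O\|_{\rm loc}\|O'\|_{\rm loc}. \tag{18}
$$

The numbers of sites and of flips are both subadditive under products.

### B. Inverting the interaction

For $w=a_X^\dagger a_Y$, Eq. (5) gives

$$
[D,w]=\Delta(X,Y)\,w+\sum_{y\in\Lambda\setminus(X\cup Y)}u_y\,m_yw,\qquad
u_y=e_y\Big(\sum_{x\in X}-\sum_{x\in Y}\Big)e_xv(x-y). \tag{19}
$$

The second term is not small, but it always adds a spectator.

Let $\mathcal V$ be the span of admissible monomials with at most $2n$ flips and fewer than $n$ spectators. Let $\mathcal B:\mathcal V\to\mathcal V$ be the second term of (19), with monomials that reach $n$ spectators deleted. In the local norm on $\mathcal V$,

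$$
\|\Delta^{-1}\|\le\delta_{3n}^{-1},\qquad \|\mathcal B\|\le(2n+1)\sum_{r\neq 0}|v(r)|,\qquad(\Delta^{-1}\mathcal B)^n=0.
$$

In the bound on $\mathcal B$, the $2n$ accounts for a site already in the monomial and the $1$ for the added site. Hence

$$
(\Delta+\mathcal B)^{-1}=\sum_{l<n}(-\Delta^{-1}\mathcal B)^l\Delta^{-1}
$$

exists and has norm at most $(Cn/\delta_{3n})^{n+1}$.

Let $F$ be self-adjoint, with at most $2n$ flips per monomial. Apply this inverse to the component of $F$ in $\mathcal V$, and call the result $\mathcal I(F)$. It is anti-Hermitian, because both $\Delta$ and $\mathcal B$ change sign under taking adjoints. By construction,

$$
[\mathcal I(F),D]+F=F^0+Z. \tag{20}
$$

Here $F^0$ is the part of $F$ with $|X|=|Y|$, and every monomial of $Z$ has at least $n$ spectators.

### C. The transformed dynamics

Put $S=\sum_{j=1}^n\varepsilon^jS_j(\varepsilon\tau)$. The state $\tilde\rho(\tau)=e^S\rho(\tau)e^{-S}$ evolves with

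$$
\tilde H=e^SHe^{-S}+i\int_0^1e^{uS}(\partial_\tau S)e^{-uS}du. \tag{21}
$$

At fixed $\varepsilon\tau$, the coefficient of $\varepsilon^j$ is $[S_j,D]+F_j$. The self-adjoint operator $F_j$ is a sum of at most $3\cdot2^j$ terms ${\rm ad}_{S_{j_1}}\cdots{\rm ad}_{S_{j_l}}O$, with coefficients of modulus at most one. They are of three types:

- $O=D$, with $l\ge2$ and $\sum_i j_i=j$;
- $O=K$, with $\sum_i j_i=j-1$;
- $O=iS'_{j_0}$, with $j_0+\sum_ij_i=j-1$.

Only $S_1,\dots,S_{j-1}$ occur, so we can define $S_j=\mathcal I(F_j)$ recursively. By induction, $F_j$ and $S_j$ have at most $2j$ flips. The monomials of $S_j$ involve at most $3n$ sites.

Give $g^{(i)}$ weight $i+1$. Then $S_j$ is a polynomial of weight $j$ in $g,g',\dots$, with time-independent operator coefficients. In particular, $S=0$ at $\tau=0$.

Let $\sigma_j$ be the sum of the local norms of these coefficients. Differentiation multiplies this norm by at most $j$. Let $G=(Cn/\delta_{3n})^{Cn}$ with $C$ large. By (18), each commutator with an $S_i$ costs a factor of at most $G\sigma_i$. A further factor $G$ covers $\mathcal I$, the number of terms, and the norms of $D$ and $K$. Thus

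$$
G\sigma_j\le G^2\max\prod_i(G\sigma_{j_i}),
$$

where the indices either sum to $j$ and are at least two in number, or sum to $j-1$. Induction gives $G\sigma_j\le G^{4j-2}$. A monomial of weight $j\le n+1$ in the derivatives of $g$ is bounded by $(Cn)^{Cj}$.

Now expand the conjugations in (21) up to $n$ commutators. Since $e^{uS}$ is unitary, the remainder for an operator $O$ has norm at most $\|{\rm ad}_S^{n+1}O\|$. All neglected terms are therefore controlled by at most $(Cn)^{Cn}$ nested commutators of order at least $n+1$ in $\varepsilon$. Each contains at most $n+2$ factors $S_i$ or $S'_i$. Using (18) and (20), we obtain

$$
\tilde H=D+\sum_{j=1}^n\varepsilon^j(F_j^0+Z_j)+\mathcal E, \tag{22}
$$

with

$$
\|Z_j\|_{\rm loc}\le\Gamma_n,\qquad \|S\|_{\rm loc}\le\Gamma_n\varepsilon,\qquad \|\mathcal E\|\le\Gamma_n|\Lambda|\varepsilon^{n+1}.
$$

The state $\rho$ is a function of $\sum m_x$ and $\sum e_xm_x$. It therefore commutes with $D$ and with every $F_j^0$.

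If $w$ has at least $n$ spectators, independence of the preparation errors gives the trace-norm bounds

$$
\|w\rho\|_1,\ \|\rho w\|_1\le\max(q_0,q_1)^n\le\varepsilon^{2n}.
$$

Hence $\|[\tilde H,\rho]\|_1\le\Gamma_n|\Lambda|\varepsilon^{n+1}$. Since $\tilde\rho(0)=\rho$, Duhamel's formula yields

$$
\|\tilde\rho(\tau)-\rho\|_1\le\Gamma_n\tau|\Lambda|\varepsilon^{n+1}. \tag{23}
$$

Finally, in the Hilbert–Schmidt norm,

$$
\big({\rm Tr}\,\rho\,e^Sm_xe^{-S}\big)^{1/2}=\|m_xe^{-S}\rho^{1/2}\|_2\le\varepsilon+\|[m_x,S]\|\le\Gamma_n\varepsilon .
$$

Together with (23), this proves (17). ∎

## VI. The thermodynamic limit

It remains to replace $|\Lambda|$ in (17) by a power of $\tau/\varepsilon$. General Lieb–Robinson bounds do not suffice in two dimensions, where $1/r^3$ couplings can transmit information in polylogarithmic time [17].

We split the interaction by range, as in Ref. [18]. We then use the fact that smoothly weighted particle numbers change slowly, an idea familiar from bosonic transport bounds [19]. For an initial Fock state, this gains two derivatives of the potential.

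Write $\mathcal C_L=[-L,L]^d$. For a configuration $\sigma\in\{0,1\}^{\mathbb Z^d}$, let $f_{\Lambda,\sigma}(\tau)$ denote $\langle\hat n_0(\tau)\rangle$ when the system starts in $\sigma$ and is frozen outside $\Lambda$.

**Lemma 3.** Let $T\ge1$, let $z\ge CT$ be an integer, and put $L=z^{12}$. If $(\Lambda,\sigma)$ and $(\Lambda',\sigma')$ agree inside $\mathcal C_L$, then

$$
|f_{\Lambda,\sigma}(\tau)-f_{\Lambda',\sigma'}(\tau)|\le CT^3z^{-2},\qquad0\le\tau\le T. \tag{24}
$$

*Proof.* Put $R=z^4$, $\ell=z^5$ and $\tilde n_x=\hat n_x-\sigma_x$. Up to a constant,

$$
H=H_t+\sum_x\psi_x\tilde n_x+\frac12\sum_{x\ne y}v(x-y)\tilde n_x\tilde n_y,\qquad\psi_x=\sum_{y\ne x}v(x-y)\sigma_y,
$$

where $H_t$ is the hopping term.

Split $v=v_<+v_>$ smoothly, with $v_<=0$ for $|r|\ge2R$ and $v_>=0$ for $|r|\le R$. By (2), lattice differences satisfy $\sum_r|\nabla^jv_>(r)|\le CR^{d-3-j}$ for $j\le2$.

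Choose $0\le\beta\le1$ equal to one on $\mathcal C_\ell$ and zero outside $\mathcal C_{2\ell}$, with $|\nabla\beta|\le1/\ell$. Define

$$
W=\sum_{x,y\in\Lambda}J(x,y)\tilde n_x\tilde n_y,\qquad J(x,y)=\tfrac12v_>(x-y)\,[\beta_x+\beta_y-\beta_x\beta_y].
$$

Let $\nabla_b$ and $\nabla'_{b'}$ denote differences across bonds in the first and second variables. The product rule and $\ell\ge R$ give

$$
A:=\sum_{b,b'}|\nabla_b\nabla'_{b'}J|\le C\ell^dR^{d-5}\le Cz^{-2}. \tag{25}
$$

Now write $H=H^0+H^\partial+W+H^{\rm out}$. The operator $H^0$ contains the hopping, linear and $v_<$ terms inside $\mathcal C_\ell$. The operator $H^\partial$ contains those that cross its boundary. The rest, $H^{\rm out}$, acts outside $\mathcal C_\ell$.

Let $f^0$ be the density computed with $H^0$. Let $O(\tau')$ be $\hat n_0$ evolved backwards with $H^0$ from $\tau$ to $\tau'$, and let $\Psi(\tau')$ be the true state. Duhamel's formula gives

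$$
|f_{\Lambda,\sigma}(\tau)-f^0(\tau)|\le\int_0^\tau\big(\|[H^\partial,O(\tau')]\|+2\|W\Psi(\tau')\|\big)\,d\tau'. \tag{26}
$$

The terms of $H^0$ act on at most two sites, have range at most $2R$, and have bounded total norm at each site. In the Lieb–Robinson series [20], the $j$th term is therefore at most $(CT)^j/j!$. At least $\ell/(2R)-1$ steps are needed to reach $H^\partial$. Thus, for $z\ge CT$,

$$
\|[H^\partial,O]\|\le C\ell^de^{CT-z/2}\le Cz^{-2}.
$$

To bound $W\Psi$, take any diagonal operator $M$ with $M|\sigma\rangle=0$. The equation $i\partial_\tau(M\Psi)=HM\Psi+[M,H_t]\Psi$ implies

$$
\|M\Psi(\tau)\|\le\int_0^\tau\|[M,H_t]\Psi(\tau')\|\,d\tau'. \tag{27}
$$

For a linear form $M=\sum_y\alpha_y\tilde n_y$, this gives

$$
\|M\Psi(\tau)\|\le2\tau\sum_{b'}|\nabla_{b'}\alpha|. \tag{28}
$$

For a hop $h_b$ across an oriented bond $b$,

$$
[W,h_b]=h_b\Big(2\sum_y\nabla_bJ(\cdot,y)\,\tilde n_y+\nabla_b\nabla'_bJ\Big).
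$$

Apply (28) to the linear form in parentheses and sum over $b$. This gives $\|[W,H_t]\Psi\|\le CTA$. Applying (27) to $W$ then gives $\|W\Psi\|\le CT^2A$. By (25), the right side of (26) is at most $CT^3z^{-2}$.

The Hamiltonians $H^0$ of the two systems differ only through the fields $\psi_x$. Their difference has norm at most $C\ell^dL^{d-3}\le Cz^{-2}$. The triangle inequality proves (24). ∎

**Proof of Theorem 1.** Place the origin at $x$ and recall that $|\langle\hat n_x\rangle-\eta_x|=\langle m_x\rangle$. Take

$$
T=\varepsilon^{-N},\qquad z=\lceil C\varepsilon^{-3N}\rceil,\qquad\Lambda'=\Lambda\cap\mathcal C_L.
$$

The state $\rho$ is a mixture of Fock configurations $\sigma$. Apply Lemma 3 to each, with $\sigma'=\sigma$ on $\Lambda'$ and $\sigma'=\eta$ elsewhere. After averaging, the densities in $\Lambda$ and $\Lambda'$ differ by at most $C\varepsilon^2$.

Since $T|\Lambda'|\le C\varepsilon^{-73N}$, Lemma 2 in $\Lambda'$ with $n=74N$ gives (7), with $C_N=C\,\Gamma_{74N}$.

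Under (8), $C_N\le\exp(N^{CN})$ for $N\ge2$. Choose

$$
N=\Big\lfloor c\,\frac{\ln\ln(1/\varepsilon)}{\ln\ln\ln(1/\varepsilon)}\Big\rfloor
$$

with $c$ small. Then $C_N\le1/\varepsilon$, which proves (9).

Finally, letting $z\to\infty$ at fixed $T$ in Lemma 3 shows that the infinite-volume limit exists. It also shows that the limit does not depend on the frozen exterior, so open boundaries give the same result. ∎

## VII. Conclusions

The slow melting reviewed in Ref. [2] persists in the thermodynamic limit and lasts longer than any power of $V/t$. For generic confinement this holds for every periodic pattern, at any rational filling and in both one and two dimensions. It tolerates a defect density $\varepsilon^2$, so it applies to ensembles with positive entropy per site. For ●●○○ with bare dipoles, no genericity assumption is needed.

The result has three limitations. First, it is asymptotic. The constants are far from optimal and give no useful number at $V/t=16$.

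Second, the tunneling must be switched on smoothly, although the ramp may be much shorter than a tunneling time. An instantaneous quench, as used in the simulations [5,6], creates a coherent gas of defects that is not stationary under (22). We do not control that gas in infinite volume, nor do we treat typical non-periodic Fock states.

Third, Eq. (9) is only a lower bound. The doubly exponentially small denominators of Theorem 3 suggest that perturbation theory fails near order $\ln\ln(V/t)$, so that (9) may be close to the true lifetime of ●●○○. Proving that the wave melts on this scale remains open.
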